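\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}[lem]{Definition}
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prob}{Problem}

\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\cl}{cl}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[GINSBURG'S QUESTION]{A TYCHONOFF SPACE WHOSE HYPERSPACE IS PSEUDOCOMPACT BUT WHOSE COUNTABLE POWER IS NOT}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct in ZFC a zero-dimensional Tychonoff space $X$ whose Vietoris hyperspace is pseudocompact while $X^\omega$ is not. The opposite implication was refuted in 2007, so this completes the answer to a question on pseudocompactness raised by Ginsburg in 1975. If there is an infinite Rudin--Keisler antichain, for instance if $\mathfrak u=\mathfrak c$, the hyperspace can be made countably compact. For Tychonoff spaces in which every sequence has a convergent or a $C^*$-embedded subsequence, a class that contains our examples, we show that it is independent of ZFC whether countable compactness of the hyperspace implies that of the countable power.
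\end{abstract}

\maketitle

\section{Introduction}

This article settles the remaining half of the question that gave rise to the study of MAD families with pseudocompact hyperspaces. In 1975, J.~Ginsburg asked how the pseudocompactness of the hyperspace of a space $X$ is related to the pseudocompactness of $X^\omega$. It has been known since 2007 that the second property does not imply the first. We prove in ZFC that the first does not imply the second. We also treat the companion question on countable compactness, where additional axioms turn out to matter.

Throughout, $X$ stands for a Tychonoff space.

\begin{definition}
The hyperspace $\CL(X)$ is the set of nonempty closed subsets of $X$ with the Vietoris topology. This topology is generated by the sets
\[
U^+=\{F\in\CL(X): F\subseteq U\}\quad\text{and}\quad U^-=\{F\in\CL(X): F\cap U\neq\emptyset\},
\]
where $U$ is open in $X$.
\end{definition}

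Compactness passes from $X$ to $\CL(X)$ and back (see \cite{michael}). Ginsburg \cite{ginsburg} showed that if $\CL(X)$ is pseudocompact, or countably compact, then all finite powers of $X$ have the same property. He also showed that $\CL(X)$ is countably compact when all powers of $X$ are. His question concerns the power $X^\omega$, which these theorems leave undecided.

The passage from $X^\omega$ to $\CL(X)$ is well understood. Hru\v s\'ak, Hern\'andez-Hern\'andez and Mart\'inez-Ruiz \cite{hhm} found in ZFC a space $X$ such that $X^\omega$ is pseudocompact and $\CL(X)$ is not. Ortiz-Castillo, Rodrigues and Tomita \cite{ort} found one for which $X^\omega$ is even countably compact. For Isbell--Mr\'owka spaces the answer depends on the axioms \cite{hhm,ghrtt}, and it may depend on the MAD family, as Rodrigues and Tomita showed in \cite{rt}. See \cite{ry} for recent progress. We do not decide here whether ZFC gives a MAD family with a pseudocompact hyperspace.

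For the passage from $\CL(X)$ to $X^\omega$, the published results known to us are all positive. Cao, Nogura and Tomita \cite{cnt} proved that both pseudocompactness and countable compactness pass from $\CL(X)$ to $X^\omega$ when $X$ is homogeneous. Pseudocompactness also passes when $X$ is an Isbell--Mr\'owka space \cite{hhm} and when $\omega\subseteq X\subseteq\beta\omega$ \cite{ort}. To our knowledge, the general case has remained open.

\begin{prob}[Ginsburg]\label{problem}
Let $X$ be a Tychonoff space such that $\CL(X)$ is pseudocompact (countably compact). Must $X^\omega$ be pseudocompact (countably compact)?
\end{prob}

Our main theorem answers the question on pseudocompactness.

\begin{theorem}[ZFC]\label{A}
There is a zero-dimensional Tychonoff space $X$, with a countable dense set of isolated points, such that $X^\omega$ is not pseudocompact while, for every $k\geq1$, $\CL(X)^k$ is pseudocompact and $X^k$ is countably compact.
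\end{theorem}

The results on countable compactness need some terminology. For an ultrafilter $p$ on $\omega$ and $f:\omega\to\omega$, let $f(p)=\{A\subseteq\omega: f^{-1}[A]\in p\}$.

\begin{definition}
Free ultrafilters $p,q$ on $\omega$ are compatible if there are $f,g:\omega\to\omega$ such that $f(p)=g(q)$ and this ultrafilter is free. A Rudin--Keisler antichain is a set of pairwise incompatible free ultrafilters. The ultrafilters $p,q$ are nearly coherent if $f(p)=f(q)$ for some finite-to-one $f$. The cardinal $\mathfrak u$ is the least size of a base of a free ultrafilter on $\omega$.

A sequence is discrete if it is injective and has discrete range. A space satisfies the subsequence dichotomy if each of its sequences has a convergent subsequence or a discrete subsequence with $C^*$-embedded range.
\end{definition}

Near coherence is an equivalence relation \cite{blass}, and it is consistent with ZFC that it has only one class \cite{bs}. The subsequence dichotomy holds in sequentially compact spaces and in subspaces of $\beta\omega$. It also holds in all the examples of this article.

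\begin{theorem}\label{B}
Suppose that there is an infinite Rudin--Keisler antichain, which is the case if $\mathfrak u=\mathfrak c$. Then there is a zero-dimensional separable Tychonoff space $X$ satisfying the subsequence dichotomy such that $\CL(X)^k$ is countably compact for every $k\geq1$ and $X^\omega$ is not pseudocompact.
\end{theorem}

\begin{theorem}\label{C}
Suppose that there are only finitely many near coherence classes. If $X$ satisfies the subsequence dichotomy and $\CL(X)$ is countably compact, then $X^\omega$ is countably compact.
\end{theorem}

Spaces whose finite powers are pseudocompact and whose countable power is not go back to Comfort \cite{comfort} and Frol\'ik \cite{frolik}. We borrow the classical device of taking countably many subspaces of $\beta\omega$, which we call rows, such that any finitely many share a free ultrafilter but no free ultrafilter belongs to all. If the rows lie in disjoint open sets, the hyperspace detects this failure. The new step is to arrange them in a tree, so that every neighborhood of a nonisolated point contains entire rows. A sequence of closed sets that keeps meeting every row then has a limit so large that the missing points do no harm. A sequence that eventually avoids some row converges along an ultrafilter that is missing only from that row.

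We identify $\beta\omega$ with the set of ultrafilters on $\omega$ and write $\omega^*=\beta\omega\setminus\omega$. For $A\subseteq\omega$, we let $\overline A=\{r\in\beta\omega:A\in r\}$ and $A^*=\overline A\setminus\omega$. If $p\in\omega^*$ and $P\in p$, a point $x$ is a $p$-limit of $y=(y_n:n\in P)$ if each neighborhood of $x$ contains $y_n$ for $p$-many $n$, that is, for all $n$ in some member of $p$. The accumulation points of a sequence are its $p$-limits for $p\in\omega^*$, and $p$-limits in products are computed coordinatewise. We write $y[P]=\{y_n:n\in P\}$. Two standard facts about $\beta\omega$ will be used (see \cite{vanmill}).

\begin{enumerate}[label=(F\arabic*)]
\item If $D,E\subseteq\beta\omega$ are countable and $D\cap\cl E=\emptyset=E\cap\cl D$, then $\cl D\cap\cl E=\emptyset$.
\item A discrete sequence $(y_n:n\in P)$ in $\beta\omega$ extends to a homeomorphism from $\overline P$ onto $\cl y[P]$. Hence $y[P]$ is $C^*$-embedded in $\beta\omega$, and for $p\in P^*$ the $p$-limit of $y$ lies in $\omega^*\setminus y[P]$.
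\end{enumerate}

\section{A criterion for limits in the hyperspace}

In this section we reduce the existence of a $p$-limit in $\CL(X)$ to a statement about sequences of points. Related criteria for special spaces appear in \cite{ort,rt,ghrtt}.

\begin{definition}
Let $H=(H_n:n\in\omega)$ be a sequence in $\CL(X)$ and let $p\in\omega^*$. A selector of $H$ is a sequence $y$ with $y_n\in H_n$ for every $n$. We denote by $L(H,p)$ the set of all $x\in X$ such that each neighborhood of $x$ meets $H_n$ for $p$-many $n$.
\end{definition}

\begin{prop}\label{criterion}
The sequence $H$ has a $p$-limit in $\CL(X)$ if and only if $L(H,p)\cap\cl_X y[P]\neq\emptyset$ for every selector $y$ of $H$ and every $P\in p$.
\end{prop}

\begin{proof}
Write $L=L(H,p)$. Suppose that $F$ is a $p$-limit of $H$. If $x\in F$ and $U$ is an open neighborhood of $x$, then $U^-$ is a neighborhood of $F$. Hence $F\subseteq L$. If $F$ were disjoint from $\cl_X y[P]$, then $(X\setminus\cl_X y[P])^+$ would be a neighborhood of $F$ containing no $H_n$ with $n\in P$. So the condition holds.

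Conversely, assume the condition. The set $L$ is closed and nonempty, and we check that it is a $p$-limit of $H$. It suffices to consider subbasic neighborhoods. If $L\in U^-$, then $U$ is a neighborhood of a point of $L$, so $H_n\in U^-$ for $p$-many $n$. Suppose that $L\in U^+$ and that $P=\{n:H_n\not\subseteq U\}$ belongs to $p$. Choose a selector $y$ with $y_n\notin U$ for $n\in P$. Then $\cl_X y[P]$ is disjoint from $U$, hence from $L$, a contradiction.
\end{proof}

A $p$-limit of a selector $y$ in $X$ belongs to $L(H,p)\cap\cl_X y[P]$ for every $P\in p$. Thus only selectors without a $p$-limit need attention.

\begin{lem}\label{dense}
Let $D$ be dense in $X$, let $\mathcal E=[D]^{<\omega}\setminus\{\emptyset\}$ and let $k\geq1$. If every sequence in $\mathcal E^k$ has an accumulation point in $\CL(X)^k$, then $\CL(X)^k$ is pseudocompact.
\end{lem}

\begin{proof}
A nonempty basic open set $U^+\cap U_0^-\cap\dots\cap U_j^-$ contains any finite set obtained by choosing a point of $D\cap U\cap U_i$ for each $i\leq j$. So $\mathcal E^k$ is dense in $\CL(X)^k$. By the hypothesis, no infinite family of nonempty open subsets of $\CL(X)^k$ is locally finite. In particular, every continuous real function on $\CL(X)^k$ is bounded.
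\end{proof}

\section{Accumulation points in a tree of copies of \texorpdfstring{$\beta\omega$}{beta omega}}

Both examples are subspaces of one compact space, which we now describe. Let $T=\omega^{<\omega}$ and
\[
K=T\ \cup\ \{t\cat r: t\in T,\ r\in\omega^*\}\ \cup\ \omega^\omega .
\]
Thus $K$ consists of the sequences of points of $\beta\omega$, of length at most $\omega$, in which only a last entry may be a free ultrafilter. Add an isolated point $\infty$ to $\beta\omega$. For $t\in T$, define $\rho_t:K\to\beta\omega\cup\{\infty\}$ by
\[
\rho_t(x)=\begin{cases}x(|t|)&\text{if $x$ properly extends $t$,}\\ \infty&\text{otherwise.}\end{cases}
\]
We give $K$ the coarsest topology that makes every $\rho_t$ continuous.

The map $x\mapsto(\rho_t(x):t\in T)$ is injective. Its range is the set of all $z\in(\beta\omega\cup\{\infty\})^T$ such that
\[
z(t\cat m)\neq\infty\ \Longrightarrow\ z(t)=m\qquad(t\in T,\ m\in\omega).
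\]
Indeed, for such a $z$ the set $\{t:z(t)\neq\infty\}$ is a chain closed under initial segments. If it is empty, $z$ is the image of the empty sequence. If it has a last element $t$, then $z$ is the image of $t\cat z(t)$. If it is infinite, $z$ is the image of its union. Since $\infty$ and the integers are isolated, the displayed conditions define a closed set. Hence $K$ is a zero-dimensional compact Hausdorff space.

For $t\in T$ and $A\subseteq\omega$, let
\[
[t]=\{x\in K:t\subseteq x\}\quad\text{and}\quad[t,A]=\rho_t^{-1}[\,\overline A\,].
\]
These sets are clopen, since $[\emptyset]=K$ and $[t\cat m]=[t,\{m\}]$. In a compact Hausdorff space, a downward directed family of clopen sets whose intersection is a point is a local base at that point. Therefore:
\begin{itemize}
\item each $t\in T$ is isolated, as $\{t\}=[t]\setminus[t,\omega]$;
\item $\{[t,A]:A\in r\}$ is a local base at $t\cat r$, for $r\in\omega^*$;
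\item $\{[x|i]:i\in\omega\}$ is a local base at $x\in\omega^\omega$.
\end{itemize}
In particular, $T$ is dense in $K$. The second item gives the following rule, which we use without further mention. For $r\in\omega^*$, the point $t\cat r$ is the $p$-limit of $(y_n)$ if and only if $r$ is the $p$-limit of $(\rho_t(y_n))$. Likewise, $t\cat r\in\cl D$ if and only if $r\in\cl\rho_t[D]$.

\begin{definition}
A system is a family $((p_s,Z_s):s\in T)$ such that:
\begin{enumerate}[label=(\alph*)]
\item $p_s\in\omega^*$, and the $Z_s$ are pairwise disjoint subsets of $\omega^*$;
\item $Z_s$ contains the $p_s$-limit of every discrete sequence in $\beta\omega$ indexed by a member of $p_s$.
\end{enumerate}
The space of the system is the subspace
\[
X=T\ \cup\ \omega^\omega\ \cup\ \{t\cat r: t\in T\text{ and } r\in Z_s\text{ for some }s\neq t\}
\]
of $K$.
\end{definition}

For the rest of this section, fix a system and let $X$ be its space. Then $X$ is zero-dimensional and Tychonoff, and $T$ is a countable dense set of isolated points. Every point of $K\setminus X$ has the form $t\cat r$ with $r\in\omega^*$.

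\begin{prop}\label{powers}
The space $X$ satisfies the subsequence dichotomy, its finite powers are countably compact, and $X^\omega$ is not pseudocompact.
\end{prop}

\begin{proof}
Call a sequence $(y_n)$ in $X$ $t$-discrete if $(\rho_t(y_n))$ is a discrete sequence in $\beta\omega$. We first show that every sequence $(y_n)$ in $X$ has a subsequence that converges in $X$ or is $t$-discrete for some $t$. If $\{\rho_t(y_n):n\in\omega\}$ is infinite for some $t$, there is a $t$-discrete subsequence. Otherwise, a diagonal argument gives a subsequence along which every $\rho_t$ is eventually constant. It converges to some $x\in K$. If $x=t\cat r$ with $r\in\omega^*$, then $\rho_t$ is eventually equal to $r$, so the subsequence is eventually equal to $x$. Hence $x\in X$ in all cases.

By (F2) and the continuity of $\rho_t$, every bounded real function on the range of a $t$-discrete sequence extends continuously to $X$. This proves the subsequence dichotomy.

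Given finitely many sequences in $X$, pass to a common subsequence so that the $i$-th one converges or is $t_i$-discrete. Choose $s\in T$ different from all the $t_i$. The $p_s$-limit of a $t_i$-discrete sequence is $t_i\cat r$ for some $r\in Z_s$, so it lies in $X$. Thus all the sequences have $p_s$-limits in $X$, and the finite powers of $X$ are countably compact.

Finally, enumerate $T$ as $\{t_j:j\in\omega\}$ and consider the sets
\[
U_n=\{x\in X^T: x(t_j)=t_j\cat n\text{ for all }j\leq n\}\qquad(n\in\omega).
\]
They are nonempty, clopen and pairwise disjoint. Suppose that each neighborhood $V$ of some $x\in X^T$ meets infinitely many of them. Then some $p\in\omega^*$ contains all the sets $\{n:V\cap U_n\neq\emptyset\}$. For every $t\in T$, the point $x(t)$ is the $p$-limit of $(t\cat n:n\in\omega)$, so $t\cat p=x(t)\in X$. Taking $t=\emptyset$, we see that $p\in Z_s$ for some $s$. But then $s\cat p\notin X$ by (a), a contradiction. So the family $(U_n:n\in\omega)$ is locally finite. The function that equals $n$ on $U_n$ and $0$ outside these sets is continuous and unbounded on $X^T\cong X^\omega$.
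\end{proof}

We turn to sequences in the hyperspace.

\begin{definition}
A sequence $H$ in $\CL(X)$ is settled if, for every $s\in T$, the set $\{n:H_n\cap[s]\neq\emptyset\}$ is finite or cofinite. In this case, $S(H)$ is the set of all $s\in T$ for which it is cofinite, and
\[
S_t(H)=\{m\in\omega:t\cat m\in S(H)\}\qquad(t\in T).
\]
A node $s\in T$ is safe for $H$ if $s\notin S(H)$ or $S_s(H)=\omega$.
\end{definition}

Since $T$ is countable, every sequence in $\CL(X)$ has a settled subsequence. A subsequence of a settled sequence $H$ is settled and has the same set $S(H)$.

\begin{lem}\label{safe}
For any settled sequences $H^0,\dots,H^{k-1}$, some node is safe for all of them.
\end{lem}

\begin{proof}
Let $I(s)=\{i<k:s\in S(H^i)\}$. As $[s\cat m]\subseteq[s]$, we have $I(s\cat m)\subseteq I(s)$. Choose $s$ such that $I(s)$ has the least possible size. Then $I(s\cat m)=I(s)$ for every $m$. So $S_s(H^i)=\omega$ if $i\in I(s)$, and $s\notin S(H^i)$ otherwise.
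\end{proof}

The next lemma is the reason for arranging the rows in a tree. It shows how other points of a row can make up for a missing limit.

\begin{lem}\label{cover}
Let $H$ be settled, let $p\in\omega^*$, and let $y$ be a selector of $H$ whose $p$-limit in $K$ is $t\cat r\notin X$. If $S_t(H)\in r$, then $L(H,p)\cap\cl_X y[P]\neq\emptyset$ for every $P\in p$.
\end{lem}

\begin{proof}
Let $A=S_t(H)$ and $P'=\{n\in P:y_n\in[t,A]\}$. Then $P'\in p$, so $r$ is in the closure of the set $E=\{\rho_t(y_n):n\in P'\}\subseteq\overline A$. No $y_n$ is equal to $t\cat r$, so $r\notin E$. Hence $E$ is infinite and contains the range of a discrete sequence indexed by $\omega$. Choose any $s\neq t$ and let $r'$ be the $p_s$-limit of this sequence. Then $r'\in Z_s\cap\cl E$. It follows that $t\cat r'\in\cl_X y[P]$ and that $A\in r'$.

It remains to see that $t\cat r'\in L(H,p)$. Given $B\in r'$, pick $m\in A\cap B$. The neighborhood $[t,B]$ contains $[t\cat m]$, which meets $H_n$ for all but finitely many $n$.
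\end{proof}

\begin{prop}\label{limit}
Let $H$ be settled and let $s$ be safe for $H$. Assume the following.
\begin{itemize}
\item[$(*)$] If the $p_s$-limit in $K$ of a selector of $H$ is $t\cat r$, where $t\neq s$, $r\in\omega^*$ and $S_t(H)\notin r$, then $t\cat r\in X$.
\end{itemize}
Then $H$ has a $p_s$-limit in $\CL(X)$.
\end{prop}

\begin{proof}
We verify the condition of Proposition \ref{criterion} for a selector $y$. Since $K$ is compact, $y$ has a $p_s$-limit in $K$. We may assume that this limit is a point $t\cat r\notin X$. By Lemma \ref{cover}, it suffices to show that $S_t(H)\in r$. If $t\neq s$, this follows from $(*)$. If $t=s$, then $[s]$ is a neighborhood of the limit, so it meets infinitely many $H_n$ and $s\in S(H)$. As $s$ is safe, $S_s(H)=\omega\in r$.
\end{proof}

\section{The first example}

A point $p\in\omega^*$ is a weak P-point if it is not in the closure of any countable subset of $\omega^*\setminus\{p\}$. Ultrafilters $p,q$ are isomorphic if $q=f(p)$ for a function $f$ that is injective on a member of $p$. Kunen \cite{kunen} proved in ZFC that weak P-points exist, and in fact there are $2^{\mathfrak c}$ pairwise nonisomorphic ones (see also \cite{simon}).

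For $p\in\omega^*$, let $Z^{\mathrm d}(p)$ be the set of $p$-limits of discrete sequences in $\beta\omega$ indexed by members of $p$. The following lemma is a standard use of Frol\'ik's argument \cite{frolik}.

\begin{lem}\label{weakP}
If $p$ and $q$ are nonisomorphic weak P-points, then $Z^{\mathrm d}(p)\cap Z^{\mathrm d}(q)=\emptyset$.
\end{lem}

\begin{proof}
Suppose that $x$ is the $p$-limit of a discrete sequence $(y_n:n\in P)$ and the $q$-limit of a discrete sequence $(z_n:n\in Q)$. Let $D=y[P]$ and $E=z[Q]$. By (F1), the sets $D\setminus\cl E$ and $E\setminus\cl D$ have disjoint closures. By symmetry, assume that $x\notin\cl(D\setminus\cl E)$. Then $P'=\{n\in P:y_n\in\cl E\}$ belongs to $p$.

Let $h:\overline Q\to\cl E$ be the homeomorphism that extends $z$, so that $h(q)=x$. Since $x\notin D$, the points $u_n=h^{-1}(y_n)$, for $n\in P'$, are distinct points of $\beta\omega\setminus\{q\}$. Their $p$-limit is $q$. As $q$ is a weak P-point, $u_n\in\omega$ for $p$-many $n$. Hence $p$ and $q$ are isomorphic.
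\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Choose pairwise nonisomorphic weak P-points $p_s$, for $s\in T$, and let $Z_s=Z^{\mathrm d}(p_s)$. By Lemma \ref{weakP}, this is a system. Let $X$ be its space. In view of Proposition \ref{powers}, we only have to show that $\CL(X)^k$ is pseudocompact.

Let $C^0,\dots,C^{k-1}$ be sequences of nonempty finite subsets of $T$. By Lemma \ref{dense}, it suffices to find a common subsequence and a single ultrafilter along which all of them have limits. We may assume that they are settled. For $i<k$, $t\in T$ and $n\in\omega$, let
\[
E^i_{t,n}=\{m\in\omega\setminus S_t(C^i): C^i_n\cap[t\cat m]\neq\emptyset\}.
\]
These sets are finite. For fixed $i$ and $t$, each integer belongs to only finitely many of them. Enumerate $T$ as $\{t_j:j\in\omega\}$. We can then recursively choose $n_0<n_1<\cdots$ so that
\[
E^i_{t_j,n_l}\cap E^i_{t_j,n_{l'}}=\emptyset\quad\text{whenever }i<k,\ j\leq l\text{ and }l'<l.
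\]
Passing to this subsequence does not change the sets $S_t(C^i)$. So we may assume that, for all $i$ and $j$, the sets $E^i_{t_j,n}$ with $n\geq j$ are pairwise disjoint.

By Lemma \ref{safe}, fix a node $s$ that is safe for every $C^i$. We check $(*)$ for $C^i$. Let $y$ be a selector of $C^i$ with $p_s$-limit $t\cat r$, where $t\neq s$, $r\in\omega^*$ and $S_t(C^i)\notin r$. Then $y_n\in[t,\omega\setminus S_t(C^i)]$ for $p_s$-many $n$. For these $n$ we have $\rho_t(y_n)\in E^i_{t,n}$, because $y_n\in T$. Hence, on some member of $p_s$, the sequence $(\rho_t(y_n))$ is injective and takes values in $\omega$. In particular it is discrete there. Its $p_s$-limit $r$ therefore belongs to $Z_s$, and $t\cat r\in X$.

By Proposition \ref{limit}, every $C^i$ has a $p_s$-limit in $\CL(X)$.
\end{proof}

Combining Theorem \ref{A} with the example of \cite{hhm}, we obtain the full answer to Ginsburg's question on pseudocompactness.

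\begin{cor}[ZFC]
For Tychonoff spaces $X$, neither of the statements ``$\CL(X)$ is pseudocompact'' and ``$X^\omega$ is pseudocompact'' implies the other.
\end{cor}

\section{An example with a countably compact hyperspace}

Selectors of arbitrary closed sets cannot be made discrete as above, so we need larger sets $Z_s$. For $p\in\omega^*$, let $Z(p)$ be the set of all $r\in\omega^*$ such that $r$ is the $p$-limit of a sequence in $\beta\omega\setminus\{r\}$ indexed by a member of $p$. By (F2), $Z^{\mathrm d}(p)\subseteq Z(p)$. The relation between $p$-limits and the Rudin--Keisler order is a familiar theme (see for instance \cite{gf}). We prove the form that we need.

\begin{lem}\label{RK}
If $Z(p)\cap Z(q)\neq\emptyset$, then $p$ and $q$ are compatible.
\end{lem}

\begin{proof}
Let $r\in\omega^*$ be the $p$-limit of $(y_n)$ and the $q$-limit of $(z_n)$, where no term of either sequence equals $r$. List the terms of both sequences as $\{d_i:i\in\omega\}$ and choose sets $A_i\in d_i\setminus r$. Define $h:\omega\to\omega$ by
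\[
h(m)=\min\{i: m\in A_i\cup\{i\}\}.
\]
Since $h$ is bounded on $A_i$, each ultrafilter $h(d_i)$ is principal. Since $h^{-1}\{i\}\subseteq A_i\cup\{i\}\notin r$, the ultrafilter $h(r)$ is free. Choose $f,g:\omega\to\omega$ with $f(n)=h(y_n)$ and $g(n)=h(z_n)$ whenever these terms are defined. The map $u\mapsto h(u)$ is continuous on $\beta\omega$, so $f(p)=h(r)=g(q)$.
\end{proof}

The next lemma is a routine diagonalization, included for completeness.

\begin{lem}\label{antichain}
If $\mathfrak u=\mathfrak c$, there is an infinite Rudin--Keisler antichain.
\end{lem}

\begin{proof}
List in type $\mathfrak c$ all quadruples $(i,j,f,g)$, where $i,j\in\omega$ are distinct and $f,g\in\omega^\omega$. We enlarge filters $\mathcal F_i$, for $i\in\omega$, starting from the cofinite filter and adding at most one generator to each at every step. So at every step they have bases of size less than $\mathfrak u$. A set is positive for a filter if it meets all its members.

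Consider the step devoted to $(i,j,f,g)$. If some fiber of $f$ is positive for $\mathcal F_i$, add it to $\mathcal F_i$. Otherwise, the filter $\{A:f^{-1}[A]\in\mathcal F_i\}$ contains the cofinite sets and has a base of size less than $\mathfrak u$, so it is not an ultrafilter. Choose $A$ such that $f^{-1}[A]$ and $f^{-1}[\omega\setminus A]$ are both positive for $\mathcal F_i$. Replacing $A$ by its complement if necessary, assume that $g^{-1}[A]$ is positive for $\mathcal F_j$. Add $g^{-1}[A]$ to $\mathcal F_j$ and $f^{-1}[\omega\setminus A]$ to $\mathcal F_i$.

At the end, extend each $\mathcal F_i$ to an ultrafilter $p_i$. For every quadruple, $f(p_i)$ is principal or differs from $g(p_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Choose pairwise incompatible ultrafilters $p_s$, for $s\in T$, and let $Z_s=Z(p_s)$. By Lemma \ref{RK}, this is a system. Let $X$ be its space. By Proposition \ref{powers} and Lemma \ref{antichain}, it remains to show that $\CL(X)^k$ is countably compact.

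Let $H^0,\dots,H^{k-1}$ be sequences in $\CL(X)$. We may assume that they are settled. Fix a node $s$ that is safe for all of them. Let $y$ be any sequence in $X$ whose $p_s$-limit in $K$ is $t\cat r$, where $t\neq s$ and $r\in\omega^*$. If some $y_n$ equals $t\cat r$, then $t\cat r\in X$. Otherwise $\rho_t(y_n)\in\beta\omega\setminus\{r\}$ for $p_s$-many $n$, so $r\in Z_s$ and again $t\cat r\in X$. Thus $(*)$ holds for every $H^i$. By Proposition \ref{limit}, all the $H^i$ have $p_s$-limits.
\end{proof}

\section{A positive result under near coherence}

We now prove Theorem \ref{C}. It shows that some hypothesis is needed in Theorem \ref{B}. We start with a consequence of near coherence, proved by the usual argument with interval partitions (compare \cite{blass}).

\begin{lem}\label{merge}
Suppose that there are only finitely many near coherence classes. For every sequence $(p_m:m\in\omega)$ in $\omega^*$, there are an infinite $M\subseteq\omega$ and a finite-to-one surjection $\pi:\omega\to\omega$ such that $\pi(p_m)$ is the same for all $m\in M$.
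\end{lem}

\begin{proof}
Passing to a subsequence, we may assume that there are $p\in\omega^*$ and finite-to-one functions $f_m$ with $f_m(p_m)=f_m(p)$ for every $m$. Choose $0=a_0<a_1<\cdots$ such that
\[
m\leq i,\quad a<a_{i+1}\quad\text{and}\quad f_m(b)=f_m(a)\qquad\text{imply}\qquad b<a_{i+2}.
\]
Let $\pi$ take the value $i$ on $[a_i,a_{i+1})$. For each $m$, with the exception of finitely many $b$, the equality $f_m(a)=f_m(b)$ implies $|\pi(a)-\pi(b)|\leq1$.

Let $R\in\pi(p)$. The set $f_m^{-1}[f_m[\pi^{-1}[R]]]$ belongs to $p_m$, and $\pi$ maps all but finitely many of its elements into $(R-1)\cup R\cup(R+1)$. So this union belongs to $\pi(p_m)$ for every $R\in\pi(p)$. It follows that $\pi(p_m)$ is one of the translates of $\pi(p)$ by $-1$, $0$ and $1$. One of these three occurs for infinitely many $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $g_k:\omega\to X$, for $k\in\omega$, be the coordinates of a sequence in $X^\omega$. We also write $g_k$ for the continuous extension $\beta\omega\to\beta X$. We need some $q\in\omega^*$ such that $g_k(q)\in X$ for every $k$, and we may pass to a subsequence before looking for it.

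\medskip
\textbf{Step 1: separating the coordinates.} Let $J\subseteq\omega$ be infinite. By the subsequence dichotomy, for each $k$ there is an infinite $I\subseteq J$ such that $g_k|I$ converges in $X$ or $g_k$ is injective on $\overline I$. Also, for all $k$ and $l$ there is an infinite $I\subseteq J$ such that $g_k$ and $g_l$ agree on $I^*$ or map $I^*$ onto disjoint sets. Indeed, if $g_k(u)\neq g_l(u)$ for some $u\in J^*$, take disjoint closed neighborhoods $V,W$ of these points in $\beta X$ and let $I=J\cap g_k^{-1}[V]\cap g_l^{-1}[W]$.

By a diagonal argument, one infinite set meets all these requirements, each after the removal of finitely many points. We may assume that this set is $\omega$. Discard the convergent coordinates, and keep only one coordinate from each class of those that agree on $\omega^*$. Let $N$ be the set of remaining indices. If $N$ is empty, any $q$ will do, so assume that $0\in N$. We now have:
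\begin{enumerate}[label=(\arabic*)]
\item the map $(k,u)\mapsto g_k(u)$ is injective on $N\times\omega^*$;
\item for $k,l\in N$, only finitely many $i\in\omega$ satisfy $g_k(i)\in g_l[\omega^*]$.
\end{enumerate}
For $k=l$, (2) holds because $g_k$ is injective outside a finite subset of $\omega$. For $k\neq l$, it follows from (1) and the compactness of $g_l[\omega^*]$.

\medskip
\textbf{Step 2: choosing $q$.} Fix a bijection $e:[\omega]^{<\omega}\setminus\{\emptyset\}\to\omega$ and let
\[
A_n=\{e(a):n\in a\}\qquad(n\in\omega).
\]
Each integer lies in only finitely many $A_n$. For $m\in\omega$, let $N_m=\{l\in N:l\leq m\}$ and
\[
H^m_n=\cl_X\bigcup_{l\in N_m}g_l[A_n].
\]
Since $\CL(X)$ is countably compact, $H^m$ has a $p_m$-limit for some $p_m\in\omega^*$. Take $M$ and $\pi$ as in Lemma \ref{merge}, and let $r$ be the common value of $\pi(p_m)$ for $m\in M$. Define $d(i)=e(\pi^{-1}\{i\})$, $D=d[\omega]$ and $q=d(r)$. The function $d$ is injective, so $q\in\omega^*$. Moreover,
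\begin{equation}\tag{3}
A_n\cap D=\{d(\pi(n))\}\quad\text{for every }n.
\end{equation}

\medskip
\textbf{Step 3: $g_k(q)\in X$ for every $k\in N$.} Choose $m\in M$ with $m\geq k$, and let
\[
\mathcal I=\{U\subseteq\omega: U\cap A_n=\emptyset\text{ for $p_m$-many }n\}.
\]
This is an ideal containing the finite sets. By (3), $y_n=g_k(d(\pi(n)))$ defines a selector of $H^m$. By (2), there is a cofinite $P\subseteq\omega$ such that $y[P]$ is disjoint from $\bigcup_{l\in N_m}g_l[\omega^*]$. By Proposition \ref{criterion}, there is a point
\[
x\in L(H^m,p_m)\cap\cl_X y[P].
\]

Every open neighborhood $V$ of $x$ in $\beta X$ meets $\bigcup_{l\in N_m}g_l[A_n]$ for $p_m$-many $n$. Hence $\omega\cap g_l^{-1}[V]\notin\mathcal I$ for some $l\in N_m$. As $N_m$ is finite, one $l$ works for all $V$. So there is an ultrafilter $u$, disjoint from $\mathcal I$, that contains all the sets $\omega\cap g_l^{-1}[V]$. Then $u\in\omega^*$ and $x=g_l(u)$.

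In particular, $x\notin y[P]$. Since $x\in\cl_X y[P]$, it follows that $x=g_k(v)$ for some $v\in D^*$. By (1), $l=k$ and $u=v$, so $D\in u$. Now let $U\in u$. Then $U\cap D\notin\mathcal I$, and by (3) this means that $d(\pi(n))\in U$ for $p_m$-many $n$. Thus $U\in d(\pi(p_m))=q$. We conclude that $u=q$ and $g_k(q)=x\in X$.
\end{proof}

The Continuum Hypothesis implies $\mathfrak u=\mathfrak c$, and there is only one near coherence class in the model of \cite{bs}. Theorems \ref{B} and \ref{C} therefore give the following.

\begin{cor}
If ZFC is consistent, then it neither proves nor refutes this statement: for every Tychonoff space $X$ satisfying the subsequence dichotomy, if $\CL(X)$ is countably compact, then so is $X^\omega$.
\end{cor}

\section{Conclusions}

The part of Problem \ref{problem} on pseudocompactness has a negative answer in ZFC. So Ginsburg's theorem on finite powers cannot be extended to $X^\omega$, and homogeneity cannot be dropped from the theorem of Cao, Nogura and Tomita on pseudocompactness. The part on countable compactness has a negative answer whenever there is an infinite Rudin--Keisler antichain, so ZFC does not prove that implication either. For spaces satisfying the subsequence dichotomy it is independent of ZFC. We have not been able to remove this restriction.

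\begin{prob}
Is there, in ZFC, a Tychonoff space $X$ such that $\CL(X)$ is countably compact and $X^\omega$ is not?
\end{prob}

By Theorem \ref{C}, in a model with finitely many near coherence classes such a space must contain a sequence with no convergent subsequence and no $C^*$-embedded discrete subsequence.

The problem of Hru\v s\'ak, Hern\'andez-Hern\'andez and Mart\'inez-Ruiz that motivated \cite{rt} is also left open. Our method relies on neighborhoods that contain entire rows, and it does not apply to Isbell--Mr\'owka spaces.

\begin{prob}[\cite{hhm}]
Does ZFC prove that some infinite MAD family has an Isbell--Mr\'owka space with a pseudocompact hyperspace?
\end{prob}

\end{document}
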